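\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\vol}{\mathrm{vol}}

\title{\bf Quaternionic projective spaces of high dimension do not minimize the $L^{n/2}$-norm of curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The symmetric metric of $\HP^k$ is known to be a strict local minimizer of the scale invariant functionals $\int |R|^{n/2}$ and $\int |W|^{n/2}$, $n=4k$. We prove that for all sufficiently large $k$ it is an absolute minimizer of neither. The ratio of the infimum to the value at the symmetric metric is at most $Ck^{3/2}(9/10)^k$ for the Riemann tensor and at most $Ce^{-\varepsilon\sqrt k}$ for the Weyl tensor. The competing metrics have cohomogeneity one and collapse along a circle action away from $\CP^k\subset\HP^k$.
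\end{abstract}

%---------------------------------------------------------------
\section{Introduction}
%---------------------------------------------------------------

A classical way of looking for the best metric on a closed manifold $M^n$ is to make the curvature as small as possible in a scale invariant integral sense. The two basic functionals are
\[
\cR(g)=\int_{M^n}|R|^{n/2}\,dv_g,\qquad \cW(g)=\int_{M^n}|W|^{n/2}\,dv_g,
\]
where $R$ is the Riemann tensor and $W$ is the Weyl tensor. The minimization of $\cR$ is part of the programme described by Berger in \cite[Chapter 11]{Berger}. The functional $\cW$ depends only on the conformal class, and its infimum was introduced as an invariant of $M^n$ by O.~Kobayashi \cite{Ko}. For both problems, the first question is whether the standard metrics of spheres and projective spaces realize the infimum.

In dimension four the answer is given by characteristic classes. Einstein metrics minimize $\cR$ by the Gauss--Bonnet formula, and half conformally flat metrics minimize $\cW$ by the signature formula (see \cite{Besse,Ko}). Thus $S^4=\HP^1$ and $\CP^2$ are absolute minimizers of both functionals.

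In higher dimensions the question has been studied by means of the second variation. Bhattacharya and Maity \cite{BM} showed that $\cR$ can be decreased by a conformal deformation on several symmetric spaces, among them the Cayley plane. No small deformation does this on the quaternionic projective space. Indeed, using techniques of Gursky and Viaclovsky \cite{GV}, Maity \cite{Ma} proved that the symmetric metric $g_0$ of $\HP^k$, $k\ge2$, is a strict local minimizer of both $\cR$ and $\cW$, modulo their invariances.\footnote{The list of unstable spaces printed in \cite{BM} contains the quaternionic Grassmannians without excluding rank one. For $\HP^k$, however, the second variation formula of \cite{BM}, evaluated at the first eigenvalue $8(k+1)$, gives a positive multiple of $(k-1)(2k^3-5k^2+13k+8)$, in agreement with \cite{Ma}.} Whether it is an absolute minimizer was left open, and we know of no earlier answer for any $k\geq 2$.

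We show that the answer is negative for both functionals and all but finitely many $k$. There are constants $C,\varepsilon>0$ such that
\[
\inf_g\cR(g)\ \le\ C\,k^{3/2}\Big(\frac{9}{10}\Big)^k\,\cR(g_0),\qquad
\inf_g\cW(g)\ \le\ C\,e^{-\varepsilon\sqrt k}\,\cW(g_0)
\]
on $\HP^k$ for all $k\ge 2$ (Theorems 5.1 and 6.1). The symmetric metric therefore misses the infimum by an unbounded factor. For $\cR$ this factor is of exponential order, since a Pontryagin number bounds the infimum from below (Proposition 7.1).

The metrics we use are invariant under $U(k+1)\subset Sp(k+1)$. The centre of this group fixes $\CP^k$ and has no other fixed points. The argument has three steps.
\begin{itemize}
\item[a)] We shrink the orbits of the centre away from $\CP^k$. This is the simplest case of collapse with bounded curvature \cite{CG}. It reduces the problem to metrics on the normal bundle of $\CP^k$ whose end is a circle bundle over a cone. For $k=2$, metrics of this shape are familiar from $Spin(7)$-holonomy (see \cite{GS}).
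\item[b)] We compute $|R|^2$ and $|W|^2$ to leading order in $k$. In a scale fixed by the volume element, the symmetric metric has $|R|^2\sim80k^2$ and $|W|^2\sim72k^2$ where its volume concentrates. On the cone both quantities are $\sim72k^2$.
\item[c)] We join $\CP^k$ to the cone without exceeding the value $72k^2$. This settles the case of $\cR$. For $\cW$ we shrink the circle in addition by a factor $e^{-\varepsilon\sqrt k}$ before the value $72k^2$ is reached.
\end{itemize}

We have not computed the smallest $k$ for which the construction improves on $g_0$. In particular, we make no claim about $\HP^2$.

Throughout, $k\ge2$, $n=4k$ and $m=k-1$. The sectional curvature of an orthonormal pair is $R(X,Y,X,Y)$. Curvature tensors are normed as endomorphisms of $\Lambda^2$, so that $|R|^2=\frac14\sum R_{abcd}^2$ and
\begin{equation}\label{weyl}
|W|^2=|R|^2-\frac{|\Ric|^2}{n-2}+\frac{\Scal^2}{2(n-1)(n-2)}\ \le\ |R|^2 .
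\end{equation}
The letter $C$ denotes positive constants that do not depend on $k$.

%---------------------------------------------------------------
\section{Unitary invariant metrics on $\HP^k$}
%---------------------------------------------------------------

We regard $S^{4k+3}$ as the set of complex $(k+1)\times2$ matrices of norm one. Then $(\HP^k,g_0)$ is its quotient by right multiplication with $SU(2)$, and $U(k+1)$ acts from the left. By the singular value decomposition, each orbit contains exactly one of the points
\[
Z_r=\begin{pmatrix}\cos r&0\\0&\sin r\\0&0\end{pmatrix},\qquad 0\le r\le\frac{\pi}{4}.
\]
The orbit $r=0$ is $\CP^k$. If $Z$ has rank two and $e^{i\theta}Z=Zh$ with $h\in SU(2)$, then $h=e^{i\theta}\cdot\mathrm{Id}$ and $e^{i\theta}=\pm1$. Hence the central circle $U(1)/\{\pm1\}$ acts freely on $\HP^k\setminus\CP^k$.

For $0<r<\pi/4$ the orbit is
\[
N=U(k+1)/G_0,\qquad G_0=\{\diag(e^{i\theta},e^{-i\theta},D):\ D\in U(m)\}.
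\]
We identify its tangent space with the space $\fp$ of matrices
\[
\begin{pmatrix} i\eta/2&-\bar\zeta&-\xi_1^*\\ \zeta&i\eta/2&-\xi_2^*\\ \xi_1&\xi_2&0\end{pmatrix},
\qquad \eta\in\mathbb R,\quad\zeta\in\mathbb C,\quad\xi_1,\xi_2\in\mathbb C^m .
\]
The expressions $\eta$, $|\zeta|^2$, $|\xi_1|^2$, $|\xi_2|^2$ are $G_0$-invariant and define tensors on $N$. Up to a constant factor, $\eta$ is a connection form for the central circle. Multiplying the matrix above by $Z_r$ and removing the component along $Z_r\cdot\mathfrak{su}(2)$, we find
\[
g_0=dr^2+\cos^2r\,|\xi_1|^2+\sin^2r\,|\xi_2|^2+\cos^22r\,|\zeta|^2+\tfrac14\sin^22r\,\eta^2 .
\]

We shall work with metrics of the form
\begin{equation}\label{ansatz}
g=e^{2\varphi}\Big(dx^2+\tfrac12e^{t}|\xi_1|^2+\tfrac12e^{-t}|\xi_2|^2+c^2|\zeta|^2+s^2\eta^2\Big),
\end{equation}
where $\varphi,t,c,s$ are smooth functions of $x$ and $c,s>0$. We always write
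\[
q=\cosh t,\qquad p=\sinh t,\qquad z=-\tfrac12t' .
\]
The substitution $t=\log\cot r$, $dx=\sqrt q\,dr$ gives $q=1/\sin2r$ and brings $g_0$ into the form (\ref{ansatz}), with
\begin{equation}\label{standard}
z=\sqrt q,\qquad e^{2\varphi}=\frac1q,\qquad c^2=\frac{p^2}{q},\qquad s^2=\frac1{4q}.
\end{equation}
We call these the \emph{standard} functions. They are defined on a bounded interval $(0,x_0)$, on which $t$ decreases from $\infty$ to $0$. The function $t$ extends smoothly to $x_0$.

There is a number $v_k>0$, depending only on $k$, such that
\begin{equation}\label{volume}
\int f\,dv_g=v_k\int f\,e^{4k\varphi}c^2s\,dx
\end{equation}
for every metric (\ref{ansatz}) and every function $f(x)\geq 0$.

{\bf Lemma 2.1.} {\it The symmetric metric satisfies
\[
\cR(g_0)\ge C^{-1}v_k\,k^{-3/2}(80k^2)^k,\qquad \cW(g_0)\ge C^{-1}v_k\,k^{-3/2}(72k^2)^k .
\]
The neighbourhood $\{q\ge3\}$ of $\CP^k$ contributes at most $Cv_k(9k^2)^k$ to either integral.}

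{\bf Proof.} The non-zero eigenvalues of the curvature operator of $g_0$ are $4k$ on $\mathfrak{sp}(1)$ and $4$ on $\mathfrak{sp}(k)$. The metric is Einstein with $\Scal=16k(k+2)$. Thus
\begin{equation}\label{norms}
|R|^2=16k(5k+1),\qquad |W|^2=\frac{144\,k(k-1)(2k+1)}{4k-1}\ \ge\ 72k(k-1).
\end{equation}
By (\ref{standard}) and (\ref{volume}) the volume is a Beta integral,
\[
\vol(g_0)=\frac{v_k}{2}\int_0^{\pi/4}\sin^{2k-1}2r\,\cos^22r\,dr=\frac{v_k}{8}\,B\big(k,\tfrac32\big)\ \ge\ C^{-1}v_k\,k^{-3/2}.
\]
The part of the integral with $\sin2r\le1/3$ is at most $C\cdot9^{-k}$. All assertions follow, since $(1-1/k)^k\ge1/4$ and $(1+1/(5k))^k\le e$. \hfill$\Box$

%---------------------------------------------------------------
\section{Closing up a conical end}
%---------------------------------------------------------------

Let us recall the shape of the curvature tensor of a metric $\bar g+f^2\eta^2$ on a circle bundle. Here $\bar g$ is a metric on the base, $f$ is a positive function on the base, and $\eta$ is a constant multiple of a connection form. If $V$ is the vertical unit vector and the dots stand for horizontal vectors, then O'Neill's formulas \cite[Chapter 9]{Besse} give
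\begin{equation}\label{oneill}
\begin{aligned}
R(\cdot,\cdot,\cdot,\cdot)&=\bar R+f^2\,d\eta*d\eta,\\
R(\cdot,\cdot,\cdot,V)&=f*\bar\nabla d\eta+df*d\eta,\\
R(\cdot,V,\cdot,V)&=-f^{-1}\bar\nabla df+f^2\,d\eta*d\eta .
\end{aligned}
\end{equation}
The symbol $*$ denotes universal bilinear expressions.

We call a metric (\ref{ansatz}) on $(0,\infty)\times N$ \emph{admissible} if its functions are standard for small $x$ and satisfy
\[
t=0,\qquad c=1,\qquad \varphi=x+\mathrm{const},\qquad s=\mathrm{const}\cdot e^{-x}
\]
for large $x$. Such a metric extends smoothly over $\CP^k$ at $x=0$.

{\bf Proposition 3.1.} {\it For every admissible metric $g$, the infima of $\cR$ and $\cW$ over the smooth metrics on $\HP^k$ are at most $\cR(g)$ and $\cW(g)$, respectively.}

{\bf Proof.} In the coordinate $\rho=e^\varphi$, the end of $g$ is
\[
d\rho^2+\rho^2\big(\tfrac12|\xi_1|^2+\tfrac12|\xi_2|^2+|\zeta|^2\big)+\ell^2\eta^2
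\]
with a constant $\ell>0$. The central circle acts freely on the compact manifold $Q=\{r\ge\pi/8\}\subset\HP^k$. Identify a collar of its boundary with $[1,2)\times N$, and denote the first coordinate by $\rho$. Using a partition of unity, extend $\eta$ from a neighbourhood of $\partial Q$ to a multiple of a connection form on $Q$. In the same way, extend
\[
d\rho^2+\rho^2\big(\tfrac12|\xi_1|^2+\tfrac12|\xi_2|^2+|\zeta|^2\big)
\]
to a metric $\bar h$ on $Q/S^1$.

By (\ref{oneill}), the metrics $h_\delta=\bar h+\delta^2\eta^2$ have bounded curvature as $\delta\to0$, while their volume is proportional to $\delta$. Hence $\cW(h_\delta)\le\cR(h_\delta)\to0$.

For large $L$, the manifold $(Q,L^2h_{\ell/L})$ fits smoothly onto the part of $g$ bounded by $\{\rho=L\}$. The gluing map is the identity of $N$, so the result is a smooth metric on $\HP^k$. Both functionals are scale invariant, and the claim follows as $L\to\infty$. \hfill$\Box$

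%---------------------------------------------------------------
\section{The curvature of the invariant metrics in high dimensions}
%---------------------------------------------------------------

The tangent space of a metric (\ref{ansatz}) splits orthogonally as $\cH\oplus\cV$. Here $\cH$ consists of the $m\times2$ matrices $\xi=(\xi_1,\xi_2)$, and the $4$-dimensional space $\cV$ belongs to the variables $x,\zeta,\eta$. After multiplying $g$ by a constant, we assume that $\varphi=0$ at the point under consideration. Put
\[
P=\tfrac12\diag(e^t,e^{-t}).
\]
We describe a vector $\xi\in\cH$ by the matrix $X=\xi P^{1/2}$, so that its squared length is $\tr(X^*X)$.

Let $\sigma_0$ be the unit $2\times2$ matrix, and let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, with $\sigma_3=\diag(1,-1)$. The formula
\[
h_\mu(X,Y)+i\,\omega_\mu(X,Y)=\tr(Y^*X\sigma_\mu),\qquad \mu=0,1,2,3,
\]
defines four symmetric and four skew-symmetric real bilinear forms on $\cH$. The form $h_0$ is the metric. Each of the eight forms is represented by an orthogonal endomorphism. As $2$-tensors they are mutually orthogonal, with squared norm $4m$.

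{\bf Lemma 4.1.} {\it For $X,Y\in\cH$ we have
\begin{align*}
R(X,Y,X,Y)={}&\sum_{\mu,\nu}S_{\mu\nu}\big(h_\mu(X,X)h_\nu(Y,Y)-h_\mu(X,Y)h_\nu(X,Y)\big)\\
&+3\sum_{\mu,\nu}A_{\mu\nu}\,\omega_\mu(X,Y)\,\omega_\nu(X,Y).
\end{align*}
The matrices $S$ and $A$ are symmetric, and all their entries vanish except
\[
\begin{array}{ll}
S_{00}=q-\varphi'^2, & A_{00}=q-4s^2q^2,\\[2pt]
S_{03}=S_{30}=-p+\varphi'z, & A_{03}=A_{30}=-p+4s^2pq,\\[2pt]
S_{33}=q-z^2, & A_{33}=q-4s^2p^2,\\[2pt]
S_{11}=S_{22}=q-p^2/c^2,\qquad & A_{11}=A_{22}=q-c^2 .
\end{array}
\]}

{\bf Proof.} The curvature of the homogeneous hypersurface $\{x\}\times N$ is given by \cite[7.30]{Besse}:
\begin{align*}
R^N(X,Y,X,Y)={}&-\tfrac12\langle[X,[X,Y]]_\fp,Y\rangle-\tfrac12\langle[Y,[Y,X]]_\fp,X\rangle\\
&-\tfrac34\,|[X,Y]_\fp|^2+|U(X,Y)|^2-\langle U(X,X),U(Y,Y)\rangle,
\end{align*}
where $2\langle U(X,Y),Z\rangle=\langle[Z,X]_\fp,Y\rangle+\langle X,[Z,Y]_\fp\rangle$. Write $X=uP^{1/2}$ and $Y=wP^{1/2}$, and decompose $w^*u=H+iK$ with hermitian matrices $H,K$. Abbreviating $h_\mu=h_\mu(X,Y)$ and $\omega_\mu=\omega_\mu(X,Y)$, we have
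\[
P^{1/2}HP^{1/2}=\tfrac12\sum h_\mu\sigma_\mu,\qquad
P^{1/2}KP^{1/2}=\tfrac12\sum \omega_\mu\sigma_\mu,\qquad
P^{-1}=2(q\sigma_0-p\sigma_3).
\]
In particular $H_{21}=h_1+ih_2$ and $K_{21}=\omega_1+i\omega_2$.

The bracket $[X,Y]$ is block diagonal, with blocks $w^*u-u^*w=2iK$ and $wu^*-uw^*$. The lower left block of $[X,[X,Y]]$ is therefore $2uw^*u-uu^*w-wu^*u$, and the first line of the formula for $R^N$ equals
\[
\re\tr(u^*u\,w^*w\,P)-\tr(H^2P)+3\tr(K^2P).
\]
For hermitian matrices $a=\frac12\sum a_\mu\sigma_\mu$ and $b=\frac12\sum b_\mu\sigma_\mu$ one has
\[
\re\tr(aP^{-1}b)=q\sum_\mu a_\mu b_\mu-p\,(a_0b_3+a_3b_0).
\]
This accounts for the first summand, $q$ or $-p$, of each entry of $S$ and $A$.

The components of $[X,Y]_\fp$ are
\[
\eta=2\tr K=4(q\omega_0-p\omega_3),\qquad \zeta=2i(\omega_1+i\omega_2).
\]
Hence
\[
-\tfrac34\,|[X,Y]_\fp|^2=-3\big(4s^2(q\omega_0-p\omega_3)^2+c^2(\omega_1^2+\omega_2^2)\big),
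\]
which gives the remaining terms of $A$.

The vector $U(X,Y)$ is orthogonal to $\cH$, because $[\cH,\cH]_\fp$ is. Let $Z\in\fp$ be orthogonal to $\cH$, with upper left block $E$. The lower left block of $[Z,X]$ is $-uE$, and so
\[
\langle U(X,Y),Z\rangle=-\tfrac12\tr\big(H[E,P]\big)=-p\,\re\big((h_1+ih_2)\,\overline{\zeta(Z)}\big).
\]
The two terms containing $U$ thus contribute $-p^2/c^2$ to $S_{11}$ and $S_{22}$.

Finally, the second fundamental form of $\{x\}\times N$ restricts on $\cH$ to $\pm(\varphi'h_0-zh_3)$. The Gauss equation gives the remaining terms of $S$. \hfill$\Box$

{\bf Example 4.2.} For the standard functions we have $\varphi'=p/\sqrt q$, and we obtain
\[
S=q^{-1}\diag(1,0,0,0),\qquad A=q^{-1}\diag(0,1,1,1).
\]
After undoing the normalization $\varphi=0$, this is the familiar sectional curvature $1+3(\omega_1^2+\omega_2^2+\omega_3^2)$ of $\HP^k$.

For large $k$, the part of the curvature found in Lemma 4.1 dominates the rest. We introduce the functions
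\[
F=24\sum_{\mu,\nu}A_{\mu\nu}^2+8\sum_{\mu,\nu}S_{\mu\nu}^2,\qquad
F_0=24\sum_{\mu,\nu}A_{\mu\nu}^2+8\,(S_{11}^2+S_{22}^2+S_{33}^2).
\]
Note that $F_0\le F$ and that $F_0$ does not involve $\varphi$.

{\bf Proposition 4.3.} {\it Suppose that, at some point $x$, the numbers $s$, $\varphi'$, $\varphi''$ and the $2$-jets of $t$ and $\log c$ are bounded in absolute value by $B$. Let $\lambda\ge1$ satisfy $|s'|\le\lambda s$ and $|s''|\le\lambda^2s$ there. Then
\[
e^{4\varphi}|R|^2=k^2F+O(k\lambda^2+\lambda^4),\qquad
e^{4\varphi}|W|^2=k^2F_0+O(k\lambda^2+\lambda^4)
\]
at this point, where the implied constants depend only on $B$.}

{\bf Proof.} Again we may assume $\varphi=0$ at the point. The entries of $S$ and $A$ are bounded. An algebraic curvature tensor is determined by its sectional curvatures, so Lemma 4.1 yields, for $X,Y,Z,T\in\cH$,
\begin{equation}\label{polar}
\begin{aligned}
R(X,Y,Z,T)={}&\sum S_{\mu\nu}\big(h_\mu(X,Z)h_\nu(Y,T)-h_\mu(X,T)h_\nu(Y,Z)\big)\\
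&+\sum A_{\mu\nu}\big(2\omega_\mu(X,Y)\omega_\nu(Z,T)+\omega_\mu(X,Z)\omega_\nu(Y,T)\\
&\hspace{5.2cm}-\omega_\mu(X,T)\omega_\nu(Y,Z)\big).
\end{aligned}
\end{equation}
Each summand is a product of two of our eight forms, arranged according to one of the three pairings of $X,Y,Z,T$. For a fixed pairing, distinct products are orthogonal and have squared norm $(4m)^2$. For different pairings, the inner product is the trace of an orthogonal endomorphism of $\cH$, and is at most $4m$ in absolute value. The contribution of (\ref{polar}) to $|R|^2$ is therefore
\[
\tfrac14(4m)^2\Big(2\sum S_{\mu\nu}^2+6\sum A_{\mu\nu}^2\Big)+O(k)=k^2F+O(k).
\]

To estimate the other components, consider first the metric with the same functions and $k=2$. Apply (\ref{oneill}) with $f=e^\varphi s$. The tensors $\bar R$, $d\eta$, $\bar\nabla d\eta$ and the second fundamental form of the level sets of $x$ in the base depend continuously on the $2$-jet of $(\varphi,t,\log c)$. They are thus bounded in terms of $B$. Moreover $f\le B$, $f'/f=O(\lambda)$ and $f''/f=O(\lambda^2)$, and $f''$ enters $\bar\nabla df$ only in the direction $\partial_x$. It follows that
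\[
R(\partial_x,V,\partial_x,V)=O(\lambda^2),
\]
and that, up to the symmetries of $R$, all other components in an orthonormal frame adapted to (\ref{ansatz}) are $O(\lambda)$.

Now let $k$ be arbitrary. The subgroup $U(m)\subset G_0$ acts trivially on $\cV$ and by left multiplication on $\cH$. It contains $-\mathrm{Id}$, so components of $R$ with an odd number of arguments in $\cH$ vanish. The component through our point of the fixed point set of $U(m-1)$ is totally geodesic. It is tangent to $\cV$ and to the first row of $\cH$, and it carries the metric with $k=2$. Hence the components of $R$ on $\cV$ are $O(\lambda^2)$.

If we insert unit vectors of $\cV$ into two arguments of $R$, we obtain a $U(m)$-invariant bilinear form on $\cH$. By invariance under diagonal and permutation matrices, it is the orthogonal sum of $m$ copies of its restriction to the first row. Its operator norm is thus $O(\lambda)$, and its squared tensor norm is $O(k\lambda^2)$. This proves the first formula.

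The same estimates and a contraction of (\ref{polar}) show that, in operator norm,
\[
\Ric|_\cH=4m\,(S_{00}h_0+S_{03}h_3)+O(\lambda),\qquad \Ric|_\cV=O(k\lambda+\lambda^2).
\]
The mixed part of the Ricci tensor vanishes. Consequently
\begin{align*}
\frac{|\Ric|^2}{n-2}&=16k^2(S_{00}^2+S_{03}^2)+O(k\lambda^2+\lambda^4),\\
\frac{\Scal^2}{2(n-1)(n-2)}&=8k^2S_{00}^2+O(k\lambda^2+\lambda^4).
\end{align*}
Since $F-F_0=8S_{00}^2+16S_{03}^2$, the second formula follows from (\ref{weyl}). \hfill$\Box$

%---------------------------------------------------------------
\section{The $L^{n/2}$-norm of the Riemann tensor}
%---------------------------------------------------------------

We construct an admissible metric with $F\le72$ outside the neighbourhood $\{q\geq 3\}$ of $\CP^k$. Its functions will not depend on $k$. We proceed in the direction of increasing $x$, starting with the standard functions on $\{q\ge3\}$.

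{\it Step 1.} On the interval $\{2\le q\le3\}$ we keep $t,\varphi,s$ standard and let $c^2$ pass smoothly from $p^2/q$ to $q$, staying between these two values. Then $A_{11}$ and $S_{11}$ lie in $[0,1/q]$. Apart from $A_{22}=A_{11}$ and $S_{22}=S_{11}$, the other entries are those of Example 4.2. Hence $F\le96/q^2\le24$.

From here on we put $c^2=q$, so that
\begin{equation}\label{cq}
A_{11}=A_{22}=0,\qquad S_{11}=S_{22}=1/q .
\end{equation}
As long as $s^2=1/(4q)$, we then have
\begin{equation}\label{Ffull}
F=\frac{40}{q^2}+8(q-z^2)^2+8(q-\varphi'^2)^2+16(p-\varphi'z)^2 .
\end{equation}
If $t$ and $\varphi$ are standard, this equals $48/q^2$. We keep them standard until $p=1/2$.

{\it Step 2.} Next we bring $t$ to rest at $0$. To do so, we compose the standard function $t$ with a smooth function $y(x)$ such that $0\le y'\le1$, $y(x)=x$ as long as $p\ge1/2$, and $y(x)=x_0$ for large $x$. Then $0\le z\le\sqrt q$. We retain the relations $e^{2\varphi}=1/q$, $c^2=q$ and $s^2=1/(4q)$. Thus $\varphi'=pz/q$, which gives $\varphi'^2\le q$ and $0\le\varphi'z\le p$. For $p\le1/2$, formula (\ref{Ffull}) yields
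\[
F\le40+16q^2+16p^2\le64 .
\]

{\it Step 3.} Now $t=0$, $c=1$ and $s=1/2$. We let $\varphi'$ increase smoothly from $0$ to $1$. On this interval $F=48+8(1-\varphi'^2)^2\le56$.

{\it Step 4.} Finally, with $\varphi'=1$, we let $s$ decrease smoothly from $1/2$, in such a way that $s=\mathrm{const}\cdot e^{-x}$ for large $x$. Here
\[
S=\diag(0,1,1,1),\qquad A=\diag(1-4s^2,0,0,1),
\]
and $F=48+24(1-4s^2)^2\le72$.

The resulting metric $g$ is admissible, and it gives our first result.

{\bf Theorem 5.1.} {\it There is a constant $C$ such that, for every $k\ge2$, the infimum of $\cR$ over the smooth metrics on $\HP^k$ satisfies
\[
\inf\cR\ \le\ C\,k^{3/2}\Big(\frac9{10}\Big)^k\,\cR(g_0).
\]
In particular, for all sufficiently large $k$ the symmetric metric is not an absolute minimizer of $\cR$.}

{\bf Proof.} On the half-line $\{q\le3\}$, Proposition 4.3 applies to $g$ with constants $B$ and $\lambda$ that depend neither on $x$ nor on $k$. Hence $e^{4\varphi}|R|^2\le72k^2+Ck$ there. The integral of $c^2s$ over this half-line is finite and independent of $k$. By (\ref{volume}) and Lemma 2.1,
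\[
\cR(g)\ \le\ Cv_k(9k^2)^k+Cv_k(72k^2+Ck)^k\ \le\ Cv_k(72k^2)^k .
\]
It remains to apply Proposition 3.1 and the lower bound for $\cR(g_0)$ in Lemma 2.1. \hfill$\Box$

%---------------------------------------------------------------
\section{The $L^{n/2}$-norm of the Weyl tensor}
%---------------------------------------------------------------

The metric of Section 5 does not suffice for $\cW$, because the symmetric metric itself has $|W|^2\sim72k^2$. We therefore change the order of the steps, and shrink the circle rapidly while $t$ is still moving at its standard speed.

Suppose that $c^2=q$ and that $\tau=4s^2q$ lies in $(0,1]$. Then
\[
A_{00}=q(1-\tau),\qquad A_{03}=-p(1-\tau),\qquad 0<A_{33}\le q .
\]
Together with (\ref{cq}), this gives $\sum A_{\mu\nu}^2\le2q^2+2p^2=2+4p^2$ and
\begin{equation}\label{F0}
F_0\ \le\ 64+96p^2+8(q-z^2)^2 .
\end{equation}

{\bf Theorem 6.1.} {\it There are constants $C,\varepsilon>0$ such that, for every $k\ge2$, the infimum of $\cW$ over the smooth metrics on $\HP^k$ satisfies
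\[
\inf\cW\ \le\ C\,e^{-\varepsilon\sqrt k}\,\cW(g_0).
\]
In particular, for all sufficiently large $k$ the conformal class of the symmetric metric is not an absolute minimizer of $\cW$.}

{\bf Proof.} It suffices to treat large $k$. Fix a smooth function $z(t)$, $t\ge0$, such that
\[
z=4p\ \ \text{for } p\le\tfrac1{16},\qquad
4p\le z\le\sqrt q\ \ \text{for } \tfrac1{16}\le p\le\tfrac18,\qquad
z=\sqrt q\ \ \text{for } p\ge\tfrac18 .
\]
Let $t(x)$ be the solution of $t'=-2z(t)$ that is standard as long as $p\ge1/8$. It exists for all $x>0$ and decreases to $0$. Choose $c$ as in Step 1 of Section 5. These two functions do not depend on $k$.

Let $J$ be the compact $x$-interval on which $1/8\le p\le1/4$. Fix a smooth function $\chi$ with values in $[0,1]$ that equals $0$ to the left of $J$ and $1$ to the right of $J$. Fix also a smooth function $\psi\ge0$ that vanishes up to the right endpoint of $J$ and equals $x$ for large $x$. For a number $a\in(0,1]$, to be chosen below, put
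\begin{equation}\label{sdef}
s=\frac1{2\sqrt q}\,\exp\big(-a\sqrt k\,\chi-\psi\big).
\end{equation}
The density $|W|^{2k}dv_g$ is conformally invariant, so we may estimate it on $\{q\le3\}$ with $\varphi=0$. On this half-line Proposition 4.3 applies with a constant $B$ independent of $x$, $k$ and $a$. We distinguish three regions.

{\it To the left of $J$.} The functions $t,c,s$ are those of Step 1 and its standard continuation, so $F_0\le48$. We can take $\lambda\le C$, and obtain $|W|^2\le48k^2+Ck$.

{\it On $J$.} Here $z^2=q$ and $p\le1/4$, so $F_0\le70$ by (\ref{F0}). We can take $\lambda=C(1+a\sqrt k)$, and obtain
\[
|W|^2\ \le\ 70k^2+C(k+a^2k^2),
\]
with $C$ independent of $a$. We now fix $a$ such that $Ca^2\le1/2$. For large $k$ we then have $|W|^2\le71k^2$ in the first two regions. Their union is a bounded interval on which $c^2s\le C$.

{\it To the right of $J$.} Here $16p^2\le z^2\le q$. Thus $(q-z^2)^2\le q(q-z^2)\le1+p^2-z^2$, and (\ref{F0}) gives
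\[
F_0\ \le\ 72+104p^2-8z^2\ \le\ 72 .
\]
Since $\chi$ is constant in this region, we can again take $\lambda\le C$. Therefore
\[
|W|^2\le72k^2+Ck,\qquad c^2s\le Ce^{-a\sqrt k}e^{-x}.
\]

By (\ref{volume}) and Lemma 2.1, the integral of $|W|^{2k}$ over $(0,\infty)\times N$ is at most
\begin{equation}\label{Wbound}
Cv_k\Big((71k^2)^k+e^{-a\sqrt k}(72k^2)^k\Big).
\end{equation}

To obtain an admissible metric, fix $k$ and a smooth cut-off function $\kappa$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. For large $L$, replace $t(x)$ by $\kappa(x-L)\,t(x)$. For $x\geq L$, define $c$ by $c^2=q$ and $s$ by (\ref{sdef}), using the new function $t$. Choose any smooth $\varphi$ that is standard for small $x$ and equal to $x$ for large $x$. This metric is admissible. Its Weyl density is unchanged for $x\le L$. By conformal invariance and Proposition 4.3, the region $x\ge L$ contributes at most $e^{-L}$ times a constant independent of $L$.

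Letting $L\to\infty$ in Proposition 3.1, we see that (\ref{Wbound}) is an upper bound for $\inf\cW$. Lemma 2.1 now gives
\[
\frac{\inf\cW}{\cW(g_0)}\ \le\ Ck^{3/2}\Big(\big(\tfrac{71}{72}\big)^k+e^{-a\sqrt k}\Big),
\]
and the theorem follows with $\varepsilon=a/2$. \hfill$\Box$

%---------------------------------------------------------------
\section{A topological lower bound}
%---------------------------------------------------------------

A standard Chern--Weil argument shows that both infima are positive, and that they lie below the symmetric values by at most an exponential factor.

{\bf Proposition 7.1.} {\it Every metric $g$ on $\HP^k$ satisfies}
\[
\cR(g)\ \ge\ \cW(g)\ \ge\ \frac{\big(16\pi^2k(k-1)\big)^k}{(2k)!}\ =\ (2k+1)\Big(\frac{k-1}{5k+1}\Big)^k\,\cR(g_0).
\]

{\bf Proof.} The Pontryagin forms depend only on the Weyl tensor \cite{Av}. If $\alpha_j$ are orthonormal eigenforms of $W$ with eigenvalues $w_j$, then
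\[
p_1=\frac1{4\pi^2}\sum_j w_j^2\,\alpha_j\wedge\alpha_j .
\]
By the normal form of a $2$-form and the inequality of arithmetic and geometric means, $|\alpha^{2k}|\le(2k)!\,(2k)^{-k}$ for every unit $2$-form $\alpha$ on $\mathbb R^{4k}$. A symmetric multilinear form on a Euclidean space attains its norm on the diagonal \cite{Ba}. The same bound therefore holds for any product of $2k$ unit $2$-forms, and
\[
|p_1^k|\ \le\ (8\pi^2k)^{-k}\,(2k)!\,|W|^{2k}.
\]
The first Pontryagin class of $\HP^k$ is $2k-2$ times a generator of $H^4(\HP^k;\mathbb Z)$. Integration gives the inequality. The final equality follows from (\ref{norms}) and $\vol(g_0)=\pi^{2k}/(2k+1)!$. \hfill$\Box$

{\bf Corollary 7.2.} {\it There is a constant $C$ such that, on $\HP^k$ and for all $k\ge2$,}
\[
C^{-1}\,k\,\Big(\frac15\Big)^k\ \le\ \frac{\inf\cR}{\cR(g_0)}\ \le\ C\,k^{3/2}\Big(\frac9{10}\Big)^k .
\]

\end{document}
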